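\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vz}{\vc{z}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ddt}{\frac{\D}{\D t}}
\newcommand{\intO}[1]{\int_\Omega #1\,\D x}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}

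\begin{document}

\title{\bf A direct proof of local existence and conditional regularity for the Navier--Stokes--Fourier system in the $L^p-L^q$ class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbatiello, Basari\'c, Chaudhuri, and Feireisl on the Navier--Stokes--Fourier system with inhomogeneous Dirichlet--Neumann boundary data: a unique strong solution exists locally in the $L^p-L^q$ class, and it can break down only by becoming unbounded. We use neither a previous nonlinear existence theorem nor an approximation by smoother solutions. Besides classical linear theory, there are two main ingredients:
\begin{itemize}
\item One linear Gronwall inequality for the acceleration and the temperature gradient
\item One short time estimate, which serves both to construct the solution and to continue it
\end{itemize}
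\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We present a direct approach to a result of Abbatiello, Basari\'c, Chaudhuri, and Feireisl \cite[Theorem 2.1]{ABCF} on compressible, viscous, and heat conducting fluids. It combines local well posedness in the $L^p-L^q$ class with a blow--up criterion of the kind anticipated by Nash \cite{Nash}, see also Feireisl, Wen, and Zhu \cite{FWZ}. The original proof starts from the smooth solutions of Valli \cite{Valli} and transfers estimates between Valli's class, the class of Cho and Kim \cite{CK}, and the $L^p-L^q$ class. We work in the last one only, and proceed as follows.

\begin{enumerate}
\item A bounded solution has $\nabla\vu\in L^1_tL^\infty_x$. Our tools here are known: Hoff's estimate of the material derivative \cite{Hoff}, the velocity decomposition and the logarithmic Gronwall argument of Sun, Wang, and Zhang \cite{SWZ1}, \cite{SWZ2}, and the temperature estimate of Fang, Zi, and Zhang \cite{FZZ}. Basari\'c, Feireisl, and Mizerov\'a \cite{BFM} adapted them to tangential boundary velocities, and used the bound on $\vu$ to interpolate $\nabla\vu$ in $L^4$. We observe that, if this interpolation is done first, two of the energy estimates in \cite{BFM} close by themselves. One difference quotient justifies both of them for $L^p-L^q$ solutions with $p\geq3$.

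\item For bounded solutions, the viscous heating is at most \emph{linear} in the maximal regularity norm of the velocity, and it does not enter the momentum equation. If the velocity is given a large weight, the linearized solution map therefore halves the norm on short time intervals, up to an additive constant.

\item Linearizing at the initial density, we obtain a solution from Schauder's theorem. Fixed point constructions are of course classical, see Solonnikov \cite{Sol}, Valli and Zaj\k{a}czkowski \cite{VZ}, Danchin \cite{Dan}, and Kotschote \cite{Kot}, who treats $p=q$. For recent results with inflow, including $L^p-L^q$ existence in a smaller range of exponents, we refer to Cheng, Kwon, and Su \cite{CKS} and the work of Meliani discussed there.

\item Linearizing at the \emph{terminal} density, we obtain the blow--up criterion from the same estimate. The case $p<3$ reduces to $p=3$ by uniqueness.
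\end{enumerate}

The theorem is stated in Section \ref{P}. Sections \ref{N} and \ref{L} contain the minimum principles and the linear theory. The first two steps above are carried out in Section \ref{C}, the third in Section \ref{E}, and the last in Section \ref{B}.

\section{Problem formulation and main result}\label{P}

\subsection{Navier--Stokes--Fourier system}

Let $\Omega\subset R^3$ be a bounded domain with outer normal $\vc n$. The \emph{Navier--Stokes--Fourier} (NSF) \emph{system} for the density $\vr$, the temperature $\vt$, and the velocity $\vu$ of a perfect gas reads
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{mass}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla P&=\Div\bS(\nabla\vu)+\vr\nabla G,\label{mom}\\
c_v\big(\partial_t(\vr\vt)+\Div(\vr\vt\vu)\big)-\kappa\Delta\vt&=\bS(\nabla\vu):\nabla\vu-P\Div\vu,\label{heat}
\end{align}
where
\[
P=\vr\vt,\qquad \bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,
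\]
and $c_v,\kappa,\mu>0$, $\lambda\geq0$ are constants. The boundary is the union of two disjoint compact sets $\Gamma_D$, $\Gamma_N$, one of which may be empty. We prescribe
\begin{gather}
\vu|_{\partial\Omega}=\vu_B,\qquad \vt|_{\Gamma_D}=\vt_B,\qquad \nabla\vt\cdot\vc n|_{\Gamma_N}=q_B,\label{bc}\\
(\vr,\vt,\vu)(0,\cdot)=(\vr_0,\vt_0,\vu_0).\label{ic}
\end{gather}
The functions $G,\vu_B,\vt_B,q_B$ depend on $x$ only.

\subsection{Strong solutions in the $L^p-L^q$ class}

We write $U=(\vt,\vu)$, and denote by $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$ the norms of $L^s(\Omega)$ and $W^{k,s}(\Omega)$. For scalar and vector valued functions alike, let
\[
\cS_T=L^p(0,T;W^{2,q}(\Omega))\cap W^{1,p}(0,T;L^q(\Omega)),\qquad
\|f\|_{\cS_T}=\|f\|_{L^p(0,T;W^{2,q})}+\|\partial_tf\|_{L^p(0,T;L^q)}.
\]
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{mass}--\eqref{ic} with
\[
\vr\in C([0,T];W^{1,q}(\Omega)),\qquad \partial_t\vr\in L^p(0,T;L^q(\Omega)),\qquad U\in\cS_T.
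\]

\begin{Theorem}[{\bf Local existence and blow--up criterion}]\label{main}
Let $\partial\Omega$ be of class $C^2$, and let
\[
3<q<\infty,\qquad p_0:=\frac{2q}{2q-3}<p<\infty.
\]
Assume that
\begin{gather*}
G,\vr_0\in W^{1,q}(\Omega),\qquad U_0=(\vt_0,\vu_0)\in B^{2(1-1/p)}_{q,p}(\Omega;R^4),\\
\vu_B\in W^{2-1/q,q}(\partial\Omega;R^3),\qquad \vt_B\in W^{2-1/q,q}(\Gamma_D),\qquad q_B\in W^{1-1/q,q}(\Gamma_N),\\
\vr_0\geq\underline\vr>0,\qquad \vt_0,\vt_B\geq\underline\vt>0,\qquad \vu_B\cdot\vc n=0,\qquad q_B\geq0,
\end{gather*}
and that $U_0$ satisfies the boundary conditions \eqref{bc}, see Remark \ref{Rcomp}.
\begin{itemize}
\item {\bf Local existence.} For some $T>0$, the NSF system has a unique strong solution on $[0,T]$. Both $\vr$ and $\vt$ have a positive minimum on $[0,T]\times\Ov\Omega$.
\item {\bf Blow--up criterion.} Let $G\in W^{2,q}(\Omega)$, and let $T_{\max}$ be the supremum of all existence times. If $T_{\max}<\infty$, then
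\[
\limsup_{t\to T_{\max}-}\|(\vr,\vt,\vu)(t,\cdot)\|_{C(\Ov\Omega;R^5)}=\infty.
\]
\end{itemize}
\end{Theorem}

\begin{Remark}\label{Rcomp}
The regularity and compatibility of $U_0$ are used only in the following form:
\begin{equation}\label{comp}
U_0=V_0(0)\quad\mbox{for some } V_0\in\cS_1 \mbox{ satisfying \eqref{bc}}.
\end{equation}
For $2/p+1/q\neq1$, this follows from the hypotheses by the linear trace theory, see \cite[Theorem 2.3]{DHP2} or \cite{Gui}. If $2/p+1/q>1$, the Besov space has no Neumann trace, and the two Dirichlet conditions suffice. On the line $2/p+1/q=1$ there is no Neumann trace either, and we take \eqref{comp} as the meaning of compatibility. Nothing is lost, because \eqref{comp} is necessary for the existence of a strong solution: take $V_0(t)=U(Tt)$.
\end{Remark}

\begin{Remark}
In \cite{ABCF} it is assumed in addition that $\partial\Omega$ is of class $C^4$, and that $\Gamma_D\neq\emptyset$ or $q_B=0$. The remarks following the theorem there suggest that both restrictions are technical. Neither is needed below.
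\end{Remark}

Compared with the proof in \cite{ABCF} and the parts of \cite{BFM}, \cite{SWZ2} on which it rests, we dispense with:
\begin{itemize}
\item Valli's existence theorem, the estimates in his class, and the approximation of the data subject to higher order compatibility conditions;
\item the basic energy estimates, the first of Hoff's two estimates, the time differentiated heat equation, and the $BMO$ theory of the Lam\'e system;
\item the Cho--Kim class, the hitting times, the induction on the exponents, and the uniform lower bound on the life span.
\end{itemize}

\section{Reformulation and minimum principle}\label{N}

We fix any extension $(\vt_B,\vu_B)\in W^{2,q}(\Omega;R^4)$ of the boundary data that satisfies all three conditions \eqref{bc}. Put
\[
\cL\vu=\Div\bS(\nabla\vu)=\mu\Delta\vu+\Big(\lambda+\frac\mu3\Big)\nabla\Div\vu,\qquad Q=\bS(\nabla\vu):\nabla\vu\geq0,
\]
so that $\intO{\bS(\nabla\vv):\nabla\vv}\geq\mu\|\nabla\vv\|_2^2$ for $\vv\in W^{1,2}_0$. With $D_t=\partial_t+\vu\cdot\nabla$, equations \eqref{mom}, \eqref{heat} become
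\begin{equation}\label{sys}
\vr D_tU-\cA U=F(\vr,U),
\end{equation}
where
\[
\cA U=\Big(\frac{\kappa}{c_v}\Delta\vt,\ \cL\vu\Big),\qquad
F(\vr,U)=\Big(\frac{Q-P\Div\vu}{c_v},\ \vr\nabla G-\nabla P\Big).
\]
We also use the operator $\cD f=\partial_tf+\Div(f\vu)=D_tf+f\Div\vu$, acting componentwise. By \eqref{mass}, $\vu\cdot\vc n=0$, and the product rule, respectively,
\begin{equation}\label{rules}
\cD(\vr f)=\vr D_tf,\qquad \intO{\cD f}=\ddt\intO f,\qquad \cD\partial_jf=\partial_j\cD f-\Div(f\partial_j\vu).
\end{equation}

The condition $p>p_0$ says that $2(1-1/p)>3/q$, so $B^{2(1-1/p)}_{q,p}(\Omega)$ is compactly embedded in $C(\Ov\Omega)$. As $\cS_T$ is embedded in $C([0,T];B^{2(1-1/p)}_{q,p})$, see \cite[Chapter III, Theorem 4.10.2]{Am}, and in $C^{1-1/p}([0,T];L^q)$, the Arzel\`a--Ascoli theorem gives
\begin{equation}\label{cpt}
\cS_T\hookrightarrow C([0,T]\times\Ov\Omega)\quad\mbox{compactly}.
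\end{equation}
Finally, we recall the Gagliardo--Nirenberg inequalities \cite{Nir}
\begin{equation}\label{GN}
\|\nabla f\|_{2s}^2\leq C\|f\|_\infty\|f\|_{2,s}\quad(2\leq s<\infty),\qquad
\|\nabla f\|_\infty^2\leq C\|f\|_\infty^{2-p_0}\|f\|_{2,q}^{p_0}.
\end{equation}

\subsection{Transport of the density}

Let $\vu\in\cS_T$ be tangential on $\partial\Omega$. Since $\vu\in L^1(0,T;C^1(\Ov\Omega))$, its flow $X(t,\cdot)$ consists of $C^1$ diffeomorphisms of $\Ov\Omega$. The method of characteristics (cf.\ \cite{Dan}) solves \eqref{mass} by
\begin{equation}\label{char}
\vr(t,X(t,x))=\vr_0(x)\exp\Big(-\int_0^t\Div\vu(\tau,X(\tau,x))\,\D\tau\Big).
\end{equation}
This function is strictly positive and lies in $C([0,T];W^{1,q})\cap W^{1,p}(0,T;L^q)$. It is the only solution in $L^\infty(0,T;W^{1,q})\cap W^{1,p}(0,T;L^q)$, as one sees by testing the equation for a difference of solutions with that difference. If $\omega_s$ is the modulus of continuity of $\vr(s,\cdot)$, then \eqref{char} gives, for $s\leq t$,
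\begin{equation}\label{osc}
\|\vr(t)-\vr(s)\|_\infty\leq\omega_s\Big(\int_s^t\|\vu\|_\infty\,\D\tau\Big)+\|\vr(s)\|_\infty\Big[\exp\Big(\int_s^t\|\Div\vu\|_\infty\,\D\tau\Big)-1\Big].
\end{equation}
Differentiating \eqref{char} in $x$, we find that along trajectories
\[
D_t\partial_j\vr=-\partial_j\vu\cdot\nabla\vr-\partial_j\vr\Div\vu-\vr\,\partial_j\Div\vu,
\]
while the Jacobian $J$ of the flow obeys $\partial_tJ=J(\Div\vu)\circ X$. Integrate the resulting equation for $J^{1/r}(\nabla\vr)\circ X$ in time and take the $L^r$ norm. For $1\leq r\leq q$ this yields
\begin{equation}\label{grad}
\|\nabla\vr(t)\|_r\leq\|\nabla\vr(s)\|_r+C\int_s^t\Big(\|\nabla\vu\|_\infty\|\nabla\vr\|_r+\|\vr\|_\infty\|\vu\|_{2,r}\Big)\D\tau.
\end{equation}

\subsection{Minimum principle for the temperature}\label{min}

This is the standard argument, also used in \cite{ABCF}. For a strong solution, set
\[
\Theta(t)=\underline\vt\exp\Big(-\frac1{c_v}\int_0^t\|\Div\vu\|_\infty\,\D\tau\Big),\qquad \phi=\Theta-\vt.
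\]
As $Q\geq0$, we have $c_v\vr D_t\phi-\kappa\Delta\phi\leq-\vr\phi\Div\vu$. The positive part $\phi^+$ vanishes at $t=0$ and on $\Gamma_D$, and $\nabla\phi\cdot\vc n=-q_B\leq0$ on $\Gamma_N$. Testing with $\phi^+$ gives
\[
\frac{c_v}2\ddt\intO{\vr|\phi^+|^2}\leq\|\Div\vu\|_\infty\intO{\vr|\phi^+|^2}.
\]
Hence $\vt\geq\Theta(T)>0$. Together with \eqref{char}, this proves the positivity asserted in Theorem \ref{main}.

\section{Linear estimates}\label{L}

\subsection{Parabolic estimates}

Let $a\in C(\Ov\Omega)$ be strictly positive. The maximal regularity theorem of Denk, Hieber, and Pr\"uss \cite[Theorem 8.2]{DHP1}, \cite[Theorem 2.3]{DHP2} states that $a\partial_t-\cA$ maps the space of those $V\in\cS_T$ which satisfy $V(0)=0$ and the homogeneous form of \eqref{bc} isomorphically onto $L^p(0,T;L^q)$. It applies because $-a^{-1}\cA$ has continuous coefficients and a symmetric positive definite symbol, and the Lopatinskii--Shapiro condition follows from coercivity. Each component of $\partial\Omega$ carries only one type of boundary condition.

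Subtracting the function $V_0$ in \eqref{comp}, we see that the problem
\begin{equation}\label{lin}
a\partial_t\widehat U-\cA\widehat U=(f,\vc f),\qquad \widehat U(0)=U_0,\qquad \widehat U\mbox{ satisfies \eqref{bc}},
\end{equation}
has a unique solution $\widehat U=(\widehat\vt,\widehat\vu)\in\cS_T$ for any $T\leq1$ and $(f,\vc f)\in L^p(0,T;L^q)$. Its two components are decoupled, so for $T=1$
\begin{equation}\label{MR}
\|\widehat\vt\|_{\cS_1}\leq C\|f\|_{L^p(0,1;L^q)}+C_I,\qquad
\|\widehat\vu\|_{\cS_1}\leq C\|\vc f\|_{L^p(0,1;L^q)}+C_I.
\end{equation}
Both constants depend on $a$, but only $C_I$ depends on the initial data.

\subsection{Elliptic estimates}

For $1<s<\infty$, the Lam\'e operator is an isomorphism
\begin{equation}\label{ell}
\cL:W^{1,s}_0\to W^{-1,s},\qquad \cL:W^{2,s}\cap W^{1,s}_0\to L^s,
\end{equation}
see \cite{ADN} and \cite[Section 2]{SWZ1}. Likewise, $\|f\|_{2,2}\leq C(\|\Delta f\|_2+\|f\|_2)$ if $f\in W^{2,2}(\Omega)$, $f|_{\Gamma_D}=0$, and $\nabla f\cdot\vc n|_{\Gamma_N}=0$.

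We also need an inequality of Beale--Kato--Majda type \cite{BKM}. Such bounds for the Lam\'e system are known, see \cite{SWZ1}, where $BMO$ estimates are used, and Huang and Li \cite{HL}. The following proof needs only \eqref{ell}.

\begin{Lemma}[{\bf Logarithmic estimate}]\label{log}
If $3<r\leq6$ and $P\in W^{1,r}(\Omega)$, then
\[
\|\nabla\cL^{-1}\nabla P\|_\infty\leq C(1+\|P\|_\infty)\log(e+\|\nabla P\|_r).
\]
\end{Lemma}

\begin{proof}
Fix $x_0\in\Omega$ and let $B_\ell=\Omega\cap\{|x-x_0|<\ell\}$, $0<\ell\leq\operatorname{diam}\Omega$. Choose cut-off functions $0\leq\chi_\ell\leq1$, equal to $1$ on $B_\ell$ and to $0$ outside $B_{2\ell}$, with $|\nabla^j\chi_\ell|\leq C\ell^{-j}$ for $j=1,2$.

Suppose that $f\in W^{1,r}(\Omega)$ vanishes outside $B_{8\ell}$ and $|f|\leq m$. For $\vv=\cL^{-1}\nabla f$, \eqref{ell} gives $\|\nabla\vv\|_r\leq Cm\ell^{3/r}$ and $\|\vv\|_6\leq C\|\nabla\vv\|_2\leq Cm\ell^{3/2}$. By H\"older's inequality, $\|\vv\|_{L^r(B_{2\ell})}\leq Cm\ell^{1+3/r}$. Therefore
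\[
\|\chi_\ell\vv\|_{2,r}\leq C\|\cL(\chi_\ell\vv)\|_r\leq C\big(\|\chi_\ell\nabla f\|_r+m\ell^{3/r-1}\big).
\]
Comparing $\nabla\vv(x_0)$ with its mean over $B_\ell$ by Morrey's inequality, we get
\begin{equation}\label{piece}
|\nabla\vv(x_0)|\leq C\big(\ell^{-3/r}\|\nabla\vv\|_r+\ell^{1-3/r}\|\chi_\ell\vv\|_{2,r}\big)\leq C\big(m+\ell^{1-3/r}\|\chi_\ell\nabla f\|_r\big).
\end{equation}
Now put $\ell_k=2^{-k}\operatorname{diam}\Omega$ and write
\[
P=\sum_{k=1}^n(\chi_{\ell_{k-1}}-\chi_{\ell_k})P+\chi_{\ell_n}P.
\]
Apply \eqref{piece} to the $k$-th summand with $\ell=\ell_{k+1}$, for which $\chi_\ell\nabla f=0$, and to the last term with $\ell=\ell_{n+1}$, for which $\chi_\ell\nabla f=\chi_\ell\nabla P$. This gives
\[
|\nabla\cL^{-1}\nabla P(x_0)|\leq C(n+1)\|P\|_\infty+C2^{-n(1-3/r)}\|\nabla P\|_r.
\]
Take the least $n$ with $2^{n(1-3/r)}\geq e+\|\nabla P\|_r$.
\end{proof}

\section{Conditional regularity estimates}\label{C}

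\subsection{From the amplitude to the velocity gradient}

\begin{Proposition}[{\bf Conditional Lipschitz bound}]\label{Lip}
Let $p\geq3$, $G\in W^{2,q}(\Omega)$, and $0<T_*<\infty$. Let $(\vr,U)$ be a strong solution on $[0,T]$ for every $T<T_*$, and suppose it is bounded on $[0,T_*)\times\Omega$.

Then $\int_0^{T_*}\|\nabla\vu\|_\infty\,\D t<\infty$, and $\vr(t,\cdot)$ converges uniformly, as $t\to T_*$, to a strictly positive function in $C(\Ov\Omega)$.
\end{Proposition}

The proof has five steps. The first is qualitative. In the others, $C$ depends on the data and on the amplitude of the solution, but neither on $t$ nor on a lower bound for $\vr$. The subscript ``loc'' refers to compact subintervals of $(0,T_*)$, and always includes the whole of $\Omega$.

\subsubsection{Regularity of the acceleration}\label{qual}

Let $f^h(t)=f(t+h)$ and $\partial^hf=(f^h-f)/h$. The momentum equation gives
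\[
\vr D_t\partial^h\vu-\cL\partial^h\vu+\nabla\partial^hP=\partial^h\vr\,(\nabla G-\partial_t\vu^h)-\partial^h(\vr\vu)\cdot\nabla\vu^h.
\]
As $p,q\geq3$, the functions $\partial^h\vu$, $\partial^hP$, and each of the four factors on the right are bounded in $L^3_{\rm loc}(L^3)$ as $h\to0$. Moreover, $\partial^h\vu$ vanishes on $\partial\Omega$. Testing with $\psi\,\partial^h\vu$, where $0\leq\psi\in C_c^\infty(0,T_*)$, we obtain
\[
\mu\int\psi\|\nabla\partial^h\vu\|_2^2\,\D t\leq\int\psi\|\partial^hP\|_2\|\Div\partial^h\vu\|_2\,\D t+c,
\]
with $c$ independent of $h$. Hence $\partial_t\vu\in L^2_{\rm loc}(W^{1,2}_0)$. Set
\[
\vc b=\vu_B\cdot\nabla\vu_B\in W^{1,q}(\Omega),\qquad \vz=D_t\vu-\vc b,\qquad E=1+\intO{\vr|\vz|^2}.
\]
By \eqref{GN}, $|\nabla\vu|^2\in L^p_{\rm loc}(L^q)$, so $\vu\cdot\nabla\vu\in L^p_{\rm loc}(W^{1,q})$. On $\partial\Omega$ the derivative $\vu\cdot\nabla$ is tangential and $\vu=\vu_B$, so $\vu\cdot\nabla\vu=\vc b$ there. Thus
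\begin{equation}\label{zreg}
\vz\in L^2_{\rm loc}(W^{1,2}_0)\cap L^3_{\rm loc}(L^3).
\end{equation}

\subsubsection{Velocity decomposition}

As in \cite{SWZ1}, \cite{BFM}, write
\begin{equation}\label{dec}
\vu=\vv+\vw,\qquad \vv=\cL^{-1}\nabla P,\qquad \cL\vw=\vr(\vz+\vc b-\nabla G),\quad \vw|_{\partial\Omega}=\vu_B.
\end{equation}
The pressure is bounded, so \eqref{ell} gives $\|\vv\|_{1,4}\leq C$. Hence $\vv$ is bounded, and so is $\vw=\vu-\vv$. Also $\|\vw\|_{2,2}^2\leq CE$ by \eqref{ell}. Applying \eqref{GN} to $\vw$, we get for a.a.\ $t$
\begin{equation}\label{L4}
\|\nabla\vu\|_4^4\leq CE.
\end{equation}

\subsubsection{Estimate of the acceleration}

The momentum equation reads $\vr\vz=\Div\mathbb T+\vr\vc g$, where $\mathbb T=\bS(\nabla\vu)-P\mathbb I$, and $\vc g=\nabla G-\vc b\in W^{1,q}(\Omega)$ does not depend on time. Following Hoff \cite{Hoff}, we apply $\cD$. By \eqref{rules}, in the sense of distributions and with summation over $j,k$,
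\[
\cD(\vr z_i)=\partial_j\big(\cD\mathbb T_{ij}-\mathbb T_{ik}\partial_ku_j\big)+\vr\vu\cdot\nabla g_i.
\]
Since
\begin{equation}\label{Dgrad}
\cD P=\vr D_t\vt,\qquad D_t\partial_j\vu=\partial_j(\vz+\vc b)-\partial_j\vu\cdot\nabla\vu,
\end{equation}
this takes the form
\begin{equation}\label{zeq}
\cD(\vr\vz)=\cL\vz+\Div\mathbb B+\vr\vu\cdot\nabla\vc g,\qquad
|\mathbb B|\leq C\big(1+|\nabla\vc b|+|\nabla\vu|^2+\vr|D_t\vt|\big).
\end{equation}

Let us check that \eqref{zeq} may be tested with $\vz$. As $q>3$, multiplication by $\vr$ or $1/\vr$ is bounded on $W^{1,2}_0$, locally uniformly in time. Thus $\vc m=\vr\vz$ belongs to the class \eqref{zreg}, and $\partial_t\vc m\in L^2_{\rm loc}(W^{-1,2})$ by \eqref{zeq}. The identity
\[
\frac12\ddt\intO{\frac{|\vc m|^2}{\vr}}=\Big\langle\partial_t\vc m,\frac{\vc m}\vr\Big\rangle-\frac12\intO{\partial_t\vr\,\Big|\frac{\vc m}{\vr}\Big|^2}
\]
holds for the time mollifications of $\vc m$, and passes to the limit because $\partial_t\vr\in L^3_{\rm loc}(L^3)$. By \eqref{mass} and an integration by parts, its right-hand side equals $\langle\cD(\vr\vz),\vz\rangle$. So $E$ has a locally absolutely continuous representative, and
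\[
\frac12E'+\mu\|\nabla\vz\|_2^2\leq\|\mathbb B\|_2\|\nabla\vz\|_2+C\sqrt E.
\]
By Young's inequality and \eqref{L4},
\begin{equation}\label{e1}
E'+\mu\|\nabla\vz\|_2^2\leq C_1\intO{\vr|D_t\vt|^2}+CE.
\end{equation}

\subsubsection{Estimate of the temperature}

As in \cite{FZZ}, we multiply the equation $c_v\vr D_t\vt-\kappa\Delta\vt=Q-P\Div\vu$ by $\partial_t\vt=D_t\vt-\vu\cdot\nabla\vt$. We use the identities
\begin{align*}
-\intO{\Delta\vt\,\partial_t\vt}&=\ddt\Big(\frac12\|\nabla\vt\|_2^2-\int_{\Gamma_N}q_B\vt\,\D S\Big),\\
\intO{QD_t\vt}&=\ddt\intO{Q\vt}-\intO{\vt\,\cD Q}.
\end{align*}
The first follows by mollification in time, which preserves \eqref{bc}. The second is \eqref{rules} for $f=Q\vt$. It is legitimate since $Q\in L^2_{\rm loc}(L^2)$ and, by Section \ref{qual}, $\partial_tQ,\nabla Q\in L^1_{\rm loc}(L^1)$. For
\[
H=\frac\kappa2\|\nabla\vt\|_2^2-\kappa\int_{\Gamma_N}q_B\vt\,\D S-\intO{Q\vt}
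\]
we obtain
\[
H'+c_v\intO{\vr|D_t\vt|^2}=\intO{\Big[\big(c_v\vr D_t\vt-Q+P\Div\vu\big)\,\vu\cdot\nabla\vt-\vr\vt\Div\vu\,D_t\vt-\vt\,\cD Q\Big]}.
\]
By \eqref{Dgrad}, $|\cD Q|\leq C|\nabla\vu|(|\nabla\vz|+|\nabla\vc b|+|\nabla\vu|^2)$. Each $D_t\vt$ on the right carries a factor $\vr$, so Young's inequality and \eqref{L4} yield
\begin{equation}\label{e2}
H'+\frac{c_v}2\intO{\vr|D_t\vt|^2}\leq C\big(E+\|\nabla\vt\|_2^2\big)+C\sqrt E\,\|\nabla\vz\|_2.
\end{equation}

Let $K=2(C_1+1)/c_v$. By \eqref{L4}, $H\geq\frac\kappa2\|\nabla\vt\|_2^2-C\sqrt E$. Hence, for a large constant $K_0$,
\[
\cE:=E+KH+K_0\geq\frac12E+\frac{K\kappa}2\|\nabla\vt\|_2^2.
\]
Adding $K$ times \eqref{e2} to \eqref{e1}, we arrive at the linear inequality
\[
\cE'+\frac\mu2\|\nabla\vz\|_2^2+\intO{\vr|D_t\vt|^2}\leq C\cE.
\]
Fix $t_0\in(0,T_*)$. By Gronwall's lemma, $E$ is bounded on $(t_0,T_*)$, and $\nabla\vz$, $\vr D_t\vt$ belong to $L^2(t_0,T_*;L^2)$. By the heat equation and \eqref{L4}, so does $\Delta\vt$. The elliptic estimate for $\vt-\vt_B$ and the embedding $W^{1,2}\hookrightarrow L^6$ now give
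\begin{equation}\label{eta}
\eta:=1+\|\vz\|_6+\|\nabla\vt\|_6\in L^2(t_0,T_*).
\end{equation}

\subsubsection{Estimate of the density}

We conclude as in \cite{SWZ1}. Let $r=\min\{q,6\}$ and $y=e+\|\nabla\vr\|_r$. By \eqref{ell} and \eqref{dec},
\[
\|\vw\|_{2,r}\leq C\eta,\qquad \|\vv\|_{2,r}\leq C\|\nabla P\|_r\leq C(y+\eta).
\]
Using Sobolev's embedding for $\vw$ and Lemma \ref{log} for $\vv$, we get
\begin{equation}\label{lip}
\|\nabla\vu\|_\infty\leq C(\eta+\log y).
\end{equation}
Consequently, \eqref{grad} implies
\[
y(t)\leq Y(t):=y(t_0)+C\int_{t_0}^t(\eta+\log y)\,y\,\D\tau,\qquad\mbox{whence}\qquad(\log Y)'\leq C(\eta+\log Y).
\]
By \eqref{eta}, $y$ is bounded on $(t_0,T_*)$, and \eqref{lip} shows that $\|\nabla\vu\|_\infty$ is integrable up to $T_*$. As $r>3$, the functions $\vr(s,\cdot)$ have a common modulus of continuity. By \eqref{osc} they converge uniformly as $s\to T_*$, and by \eqref{char} the limit is strictly positive. Proposition \ref{Lip} is proved. \qed

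\subsection{From the velocity gradient to the $L^p-L^q$ norm}

Here any $p>p_0$ and $G\in W^{1,q}(\Omega)$ are allowed. We call initial data $(\vr_0,U_0)$ \emph{admissible} if $\vr_0\in W^{1,q}(\Omega)$, $\min\vr_0>0$, and \eqref{comp} holds.

Fix such data, a strictly positive $a\in C(\Ov\Omega)$, and $0<T\leq1$. Given $U=(\vt,\vu)\in\cS_T$ satisfying \eqref{bc}, define $\vr$ by \eqref{char} and put
\[
N(U)=(a-\vr)\partial_tU-\vr\vu\cdot\nabla U+F(\vr,U)\quad\mbox{on }(0,T),\qquad N(U)=0\quad\mbox{on }(T,1).
\]
Let $\Phi_T(U)\in\cS_1$ be the solution of \eqref{lin} with right-hand side $N(U)$. By \eqref{sys} and uniqueness for \eqref{lin},
\begin{equation}\label{fix}
(\vr,U)\mbox{ is a strong solution on }[0,T]\quad\Longleftrightarrow\quad\Phi_T(U)=U\mbox{ on }[0,T].
\end{equation}

\begin{Proposition}[{\bf Short time estimate}]\label{short}
Given $a$ and $M>0$, there are $\delta\in(0,1)$ and $\gamma\geq1$, independent of the initial data, with the following property. Set
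\[
[U]_T=\|\vt\|_{\cS_T}+\gamma\|\vu\|_{\cS_T}.
\]
For any admissible initial data there is $R>0$ such that
\[
[\Phi_T(U)]_1\leq\frac12[U]_T+\frac12R
\]
whenever
\begin{equation}\label{small}
T\leq\delta,\qquad |U|\leq M\ \mbox{ and }\ |\vr-a|\leq\delta\ \mbox{ in }[0,T]\times\Omega,\qquad \int_0^T\|\nabla\vu\|_\infty\,\D t\leq1.
\end{equation}
\end{Proposition}

\begin{proof}
Assume \eqref{small} for some $\delta<1$. Below, $C$ is independent of $\delta$ and of the initial data, $C_I$ may depend on both, and neither depends on $T$ or $U$. By \eqref{GN},
\[
\|Q\|_q\leq C\|\vu\|_{2,q},\qquad \|\nabla U\|_q\leq C\|U\|_{2,q}^{1/2}\leq\delta\|U\|_{2,q}+C/\delta.
\]
By \eqref{grad}, Gronwall's lemma, and H\"older's inequality,
\[
\|\nabla\vr\|_{L^p(0,T;L^q)}\leq CT^{1/p}\big(\|\nabla\vr_0\|_q+T^{1-1/p}\|\vu\|_{\cS_T}\big)\leq C_I+C\delta\|\vu\|_{\cS_T}.
\]
The term $Q$ occurs only in the temperature component of $N(U)$. All other terms are bounded pointwise by $\delta|\partial_tU|+C(|\nabla U|+|\nabla\vr|+|\nabla G|)$. Thus \eqref{MR} gives, for $(\widehat\vt,\widehat\vu)=\Phi_T(U)$,
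\begin{align*}
\|\widehat\vu\|_{\cS_1}&\leq C_2\delta\big(\|\vt\|_{\cS_T}+\|\vu\|_{\cS_T}\big)+C_I,\\
\|\widehat\vt\|_{\cS_1}&\leq C_2\delta\big(\|\vt\|_{\cS_T}+\|\vu\|_{\cS_T}\big)+C_2\|\vu\|_{\cS_T}+C_I,
\end{align*}
where $C_2\geq1$ is independent of $\delta$ and of the initial data. With $\gamma=4C_2$,
\[
[\Phi_T(U)]_1\leq\Big((1+\gamma)C_2\delta+\frac14\Big)[U]_T+(1+\gamma)C_I.
\]
Choose $\delta=1/(4C_2(1+\gamma))$ and $R=2(1+\gamma)C_I$.
\end{proof}

\section{Local existence of strong solutions}\label{E}

We prove existence and uniqueness for all admissible initial data. In view of Remark \ref{Rcomp} and Section \ref{min}, this gives the first part of Theorem \ref{main}.

\subsection{Existence}\label{ex}

Apply Proposition \ref{short} with $a=\vr_0$ and $M=\|U_0\|_\infty+1$. Increasing $R$, we may assume that
\[
\cK=\Big\{U\in\cS_1\ \Big|\ U\mbox{ satisfies \eqref{bc}},\ U(0)=U_0,\ [U]_1\leq R\Big\}
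\]
contains $V_0$. This set is convex and weakly compact in $\cS_1$. By \eqref{cpt} it is compact in $C([0,1]\times\Ov\Omega)$, and in particular equicontinuous. Moreover, $\int_0^T\|\vu\|_{1,\infty}\,\D t\leq CRT^{1-1/p}$ on $\cK$. By these two facts and \eqref{osc}, there is $T>0$ such that \eqref{small} holds for every $U\in\cK$. Hence $\Phi_T(\cK)\subset\cK$.

To see that $\Phi_T$ is continuous, let $U_n\to U$ uniformly in $\cK$. Then $U_n\to U$ weakly in $\cS_1$, and $\nabla U_n\to\nabla U$ in $L^{2p}(0,1;L^{2q})$ by \eqref{GN}. By \eqref{grad} and \eqref{mass}, the densities $\vr_n$ are bounded in $L^\infty(0,T;W^{1,q})\cap W^{1,p}(0,T;L^q)$, and so precompact in $C([0,T]\times\Ov\Omega)$. Every limit point solves \eqref{mass} with velocity $\vu$ and initial value $\vr_0$, so $\vr_n\to\vr$ uniformly. It follows that $N(U_n)\to N(U)$ weakly in $L^p(0,1;L^q)$. Therefore $\Phi_T(U_n)\to\Phi_T(U)$ weakly in $\cS_1$, and thus uniformly.

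By Schauder's theorem, $\Phi_T$ has a fixed point in $\cK$. By \eqref{fix}, it yields a strong solution on $[0,T]$.

\subsection{Uniqueness}

Let $(\vr,U)$ and $(\tilde\vr,\tilde U)$ be strong solutions on an interval $[0,T]$ with the same data. The differences $\sigma=\vr-\tilde\vr$ and $W=U-\tilde U$ solve
\begin{align*}
\cD\sigma&=-\Div\big(\tilde\vr(\vu-\tilde\vu)\big),\\
\vr D_tW-\cA W&=F(\vr,U)-F(\tilde\vr,\tilde U)-\sigma\partial_t\tilde U-(\vr\vu-\tilde\vr\tilde\vu)\cdot\nabla\tilde U,
\end{align*}
and $W$ satisfies homogeneous boundary conditions. Put
\[
d=|\sigma|+|W|,\qquad \alpha=1+\|\nabla U\|_\infty+\|\nabla\tilde U\|_\infty,\qquad \beta=|\partial_t\tilde U|+|\nabla\tilde\vr|+|\nabla G|.
\]
Test the equations with $\sigma$ and $W$, integrating the pressure gradient by parts. Both solutions are bounded, so for some $c>0$
\[
\ddt\intO{\big(\sigma^2+\vr|W|^2\big)}+c\|W\|_{1,2}^2\leq C\alpha\|d\|_2\big(\|d\|_2+\|W\|_{1,2}\big)+C\intO{\beta d|W|}.
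\]
By H\"older's and Sobolev's inequalities,
\[
\intO{\beta d|W|}\leq\|\beta\|_q\|d\|_2\|W\|_{2q/(q-2)}\leq C\|\beta\|_q\|d\|_2^{2-3/q}\|W\|_{1,2}^{3/q}.
\]
The exponent conjugate to $2q/3$ is $p_0$, so Young's inequality gives
\[
\ddt\intO{\big(\sigma^2+\vr|W|^2\big)}\leq C\big(\alpha^2+\|\beta\|_q^{p_0}\big)\|d\|_2^2.
\]
The coefficient is integrable in time by \eqref{GN} and $p>p_0$. Since $\min\vr>0$, Gronwall's lemma yields $d=0$.

\section{Blow--up criterion}\label{B}

Let $G\in W^{2,q}(\Omega)$ and let the initial data be admissible. Suppose that the criterion fails. Then $T_*=T_{\max}$ is finite, and $|(\vr,U)|\leq M$ on $[0,T_*)\times\Omega$ for some $M$.

\subsection{The case $p\geq3$}\label{large}

Let $a=\lim_{t\to T_*}\vr(t,\cdot)$ be given by Proposition \ref{Lip}, and let $\delta$ correspond to $a$ and $M$ in Proposition \ref{short}. By Proposition \ref{Lip}, there is $\tau\in(0,T_*)$ such that
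\[
T_*-\tau\leq\delta,\qquad |\vr-a|\leq\delta\ \mbox{ in }[\tau,T_*)\times\Omega,\qquad \int_\tau^{T_*}\|\nabla\vu\|_\infty\,\D t\leq1.
\]
Every state of a strong solution is admissible, as an affine change of time (possibly a reversal) shows. The problem is autonomous, so we may move the origin of time to $\tau$. This does not change $\delta$. Now \eqref{small} holds for every $T<T_*$, and \eqref{fix} together with Proposition \ref{short} gives
\[
[U]_T\leq[\Phi_T(U)]_1\leq\frac12[U]_T+\frac12R,
\]
with $R$ independent of $T$. Hence $[U]_T\leq R$, and $U\in\cS_{T_*}$. By \eqref{char}, $(\vr,U)$ is a strong solution on the closed interval $[0,T_*]$. Its final state is admissible, so Section \ref{ex} continues it beyond $T_*$. This contradicts the definition of $T_{\max}$.

\subsection{The case $p<3$}

Choose $\tau\in(0,T_*)$ such that $U(\tau)$ lies in $W^{2,q}(\Omega)$ and satisfies \eqref{bc}. Almost every $\tau$ will do. Taking $V_0\equiv U(\tau)$ in \eqref{comp}, we see that $(\vr,U)(\tau)$ is admissible for the exponents $(3,q)$, which are allowed because $p_0<2$.

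Consider the maximal strong solution with exponents $(3,q)$ issuing from this state at time $\tau$. It is also a strong solution with exponents $(p,q)$. So it cannot live beyond $T_*$, and by uniqueness it coincides with $(\vr,U)$ as long as it exists. It is therefore bounded and has a finite life span, which Section \ref{large} excludes. This completes the proof of Theorem \ref{main}. \qed

\end{document}
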